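\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{\sl Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uHom}{\underline{\mathcal{H}\mathit{om}}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Gr}{\mathsf{Gr}\,}
\newcommand{\Bimod}{\mathsf{Bimod}\,}
\newcommand{\m}{\mathfrak{m}}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Local Duality for Connected $\mathbb{Z}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute local cohomology over a right Ext-finite connected $\mathbb{Z}$-algebra by a complex of exact functors which commute with direct sums. Local duality then holds term by term, by Yoneda's lemma. When the torsion functor has finite cohomological dimension, this gives the theorem of Mori and Nyman for all complexes of bimodules. An example shows that their formula is false without that hypothesis.
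\end{abstract}

\maketitle

We fix a field $k$. Categories and functors are $k$-linear, and $k$ acts centrally on every bimodule.

\section{Introduction}

Local duality describes the dual of the local cohomology of a module in terms of maps from the module to one fixed complex. For noncommutative connected graded algebras it is due to Yekutieli \cite[Theorem 4.18]{yekutieli}, J{\o}rgensen \cite[Theorem 2.3]{jorgensen} and Van den Bergh \cite[Theorem 5.1]{vdb}. Mori and Nyman \cite[Theorem 6.11]{mn} carried it over to a right Ext-finite connected $\mathbb{Z}$-algebra $A$, in the form
\begin{equation} \label{eqn.ld}
D\R\tau(M) \cong \R\uHom_A(M, D\R\tau(A)).
\end{equation}
Here $\tau$ is the torsion functor and $D$ is the graded $k$-dual. Their corrigendum \cite[Theorem 2.1]{corr} adds the hypothesis, missing from \cite{mn}, that $\tau$ has finite cohomological dimension. Mizuno \cite[Theorem 3.21]{mizuno} extended the corrected theorem to unbounded complexes of $B-A$-bimodules, for connected $A$ and $B$ with $A_{ii}=B_{ii}=k$.

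The purpose of this paper is to give a short proof of the corrected theorem, for unbounded complexes, any $\mathbb{Z}$-algebra $B$ and any division rings $A_{ii}$ (Theorem \ref{thm.ld}(2)). The uncorrected statement cannot be proved, since it fails for a cyclic module over a noetherian $\mathbb{Z}$-algebra (Proposition \ref{prop.example}). Under the original hypotheses, our argument shows that (\ref{eqn.ld}) holds if the right side is replaced by $\uHom^{\bullet}_A(M,\omega)$, where $\omega$ is a particular complex representing $D\R\tau(A)$ whose terms are injective on the right (Theorem \ref{thm.ld}(1)).

The proofs in \cite{vdb}, \cite{mn} and \cite{corr} pass through the isomorphism $\R\tau(M) \cong M \otimes^{\mathrm{L}}_A \R\tau(A)$. One writes $\R^q\tau$ as a limit of Ext functors and resolves the truncations of $A$, in order to see that $\R^q\tau$ commutes with direct sums. One then tensors a free resolution of $M$ with a resolution of $A$ by $\tau$-acyclic bimodules, shows that the resulting unbounded complex computes $\R\tau(M)$, and applies Hom-tensor adjunction for complexes. We replace these steps by one observation: a suitable bimodule resolution $P_{\bullet}$ of $A$ makes $\uHom_A(P_{\bullet},M)$ an injective resolution of $M$ whose torsion part is exact in $M$ and commutes with direct sums. The dual of each term of this torsion part is therefore a representable functor of $M$, and this is local duality. The proof uses no derived tensor product, no projective resolution of $M$, no limit of Ext functors and no result from \cite{mn}.

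The ingredients have well-known precedents. Computing a derived functor by exact functors and representing their duals is the method of Verdier \cite{verdier} for locally compact spaces and of Deligne \cite{deligne} for schemes. The representability statement is the theorem of Eilenberg and Watts \cite{eilenberg}, \cite{watts}. The complex $P_{\bullet}$ is a variant of the familiar minimal bimodule resolution (see \cite{bk}), with minimality dropped so that arbitrary division rings are allowed.

The paper is arranged as follows. In Section \ref{section.connected} we fix notation and construct $P_{\bullet}$. In Section \ref{section.torsion} we use it to compute the derived functors of $\tau$, and in Section \ref{section.ld} we deduce local duality. Section \ref{section.example}, which is not needed for the proof, contains the counterexample.

\section{Connected $\mathbb{Z}$-algebras} \label{section.connected}

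\subsection{Notation}
Our conventions are those of \cite{mn}. A {\it $\mathbb{Z}$-algebra} is a category with object set $\mathbb{Z}$, viewed as a ring $A=\bigoplus_{i,j}A_{ij}$ with $A_{ij}A_{jl} \subset A_{il}$ and with local units $e_i \in A_{ii}$. We write $\Gr A$ for the category of graded right modules $M=\bigoplus_i M_i$, and $\Hom_A$ for its morphisms. A module is {\it free} if it is a direct sum of modules $e_iA$. Yoneda's lemma says that $M_i \cong \Hom_A(e_iA,M)$, where $m \in M_i$ corresponds to $\lambda_m : a \mapsto ma$.

If $B$ is another $\mathbb{Z}$-algebra, $\Bimod(B-A)$ is the Grothendieck category of bimodules $M=\bigoplus_{h,j}M_{hj}$. We call the right modules $e_hM$ the {\it rows} of $M$, and the left modules $Me_j$ its {\it columns}. For a $C-A$-bimodule $N$, the $C-B$-bimodule $\uHom_A(M,N)$ and the $A-B$-bimodule $DM$ are given by
$$
\uHom_A(M,N)_{jh}=\Hom_A(e_hM,e_jN), \qquad (DM)_{jh}=(M_{hj})^{*},
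$$
where $(-)^{*}=\Hom_k(-,k)$. If instead $N \in \Gr A$, then $\uHom_A(M,N)$ is the right $B$-module with components $\Hom_A(e_hM,N)$ and action $(fb)(m)=f(bm)$.

Every functor $T:\Gr A \rightarrow \Gr A$ acts on $\Bimod(B-A)$ row by row. Namely, $e_hT(M)=T(e_hM)$, and $b \in B_{gh}$ acts by applying $T$ to the map $e_hM \rightarrow e_gM$ of left multiplication by $b$.

\begin{definition}
The $\mathbb{Z}$-algebra $A$ is {\it connected} if $A_{ij}=0$ for $i>j$ and each $A_{ii}$ is a division ring. In this case we put $\m=\bigoplus_{i<j}A_{ij}$ and $S=\bigoplus_i A_{ii} \cong A/\m$. We say $A$ is {\it right Ext-finite} if, in addition, each right $A$-module $e_iS$ has a resolution by finitely generated free modules.
\end{definition}

In \cite{mn} these resolutions are taken to be minimal, a property we will not need. Until the end of Section \ref{section.ld}, $A$ is connected and right Ext-finite.

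Each $A_{ij}$ is then finite dimensional as a right $A_{jj}$-module. Indeed, $e_i\m$ is generated by finitely many elements $a_s \in A_{i,i_s}$ with $i_s>i$. Hence $A_{ij}=\sum_s a_sA_{i_s,j}$ for $j>i$, and the claim follows by induction on $j-i$.

\subsection{A bimodule resolution}
We will use Schanuel's lemma in the following form (see \cite[VIII.4]{brown}). If $N$ has a resolution by finitely generated free modules, and $0 \rightarrow Y \rightarrow F_{q-1} \rightarrow \cdots \rightarrow F_0 \rightarrow N \rightarrow 0$ is exact with each $F_p$ finitely generated and free, then $Y$ is finitely generated.

\begin{proposition} \label{prop.res}
There is an exact sequence of $A-A$-bimodules
$$
\cdots \rightarrow P_1 \rightarrow P_0 \rightarrow A \rightarrow 0, \qquad P_q=A \otimes_S V_q \otimes_S A,
$$
where $V_q=\bigoplus_{i \leq l}(V_q)_{il}$ is an $S-S$-bimodule whose rows are finitely generated over $S$.
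\end{proposition}

\begin{proof}
Since the $A_{ii}$ are division rings, any bimodule $A \otimes_S V \otimes_S A$ has free rows and free columns. We start with $V_0=S$ and the multiplication map $P_0 \rightarrow A$. Suppose we have constructed an exact sequence
$$
0 \rightarrow X \rightarrow P_{q-1} \rightarrow \cdots \rightarrow P_0 \rightarrow A \rightarrow 0.
$$
It splits in each column, so it stays exact under $S \otimes_A -$. The $i$th row of the resulting sequence is
$$
0 \rightarrow e_i(X/\m X) \rightarrow e_iV_{q-1} \otimes_S A \rightarrow \cdots \rightarrow e_iV_0 \otimes_S A \rightarrow e_iS \rightarrow 0.
$$
By Schanuel's lemma, $e_i(X/\m X)$ is finitely generated, say in degrees $\leq r_i$. Put $V_q=\bigoplus_{i}\bigoplus_{l \leq r_i}X_{il}$. This has the required form, because
$$
X_{il} \subset (P_{q-1})_{il}=\bigoplus_{i \leq s \leq t \leq l}A_{is} \otimes_{A_{ss}} (V_{q-1})_{st} \otimes_{A_{tt}} A_{tl}
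$$
is finite dimensional over $A_{ll}$ and is zero for $i>l$.

By construction $X=V_qA+\m X$, so $X=AV_qA+\m^nX$ for every $n$. As $(\m^nX)_{il}=0$ for $n>l-i$, multiplication $A \otimes_S V_q \otimes_S A \rightarrow X$ is onto. This extends the sequence by one step.
\end{proof}

\section{The torsion functor and its right derived functors} \label{section.torsion}

The {\it torsion functor} $\tau:\Gr A \rightarrow \Gr A$ is the left exact functor given by
$$
\tau(M)_j=\{m \in M_j \mid mA_{jl}=0 \mbox{ for all } l \gg 0\}.
$$
It has {\it cohomological dimension at most $d$} if $\R^q\tau=0$ on $\Gr A$ for all $q>d$.

\begin{lemma} \label{lemma.coinduced}
For $W \in \Gr S$, the right $A$-module $E=\uHom_S(A,W)$ is injective, and
$$
\tau(E)_j=\bigoplus_i \Hom_{A_{ii}}(A_{ji},W_i) \ \subset \ \prod_i \Hom_{A_{ii}}(A_{ji},W_i)=E_j.
$$
\end{lemma}

\begin{proof}
The functor $\Hom_A(-,E) \cong \Hom_S(-,W)$ is exact, so $E$ is injective. Let $f \in E_j$. If $f$ vanishes on $A_{ji}$ for all $i \geq n$, then $fA_{jl}=0$ for all $l \geq n$, since $(fa)(x)=f(ax)$. Conversely, if $fA_{jl}=0$, then $f(a)=(fa)(e_l)=0$ for all $a \in A_{jl}$.
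\end{proof}

\begin{proposition} \label{prop.exact}
There is a complex $T^{\bullet}=(T^0 \rightarrow T^1 \rightarrow \cdots)$ of exact functors $\Gr A \rightarrow \Gr A$, each commuting with direct sums, such that $H^qT^{\bullet} \cong \R^q\tau$ for all $q \geq 0$. If $\tau$ has cohomological dimension at most $d$, we may take $T^q=0$ for $q>d$.
\end{proposition}

\begin{proof}
Let $P_{\bullet}$ be as in Proposition \ref{prop.res} and let $M \in \Gr A$. Each row of $P_{\bullet} \rightarrow A$ is a free resolution of a free module, so it splits. Hence
$$
0 \rightarrow M \rightarrow \uHom_A(P_0,M) \rightarrow \uHom_A(P_1,M) \rightarrow \cdots
$$
is exact. We have $\uHom_A(P_q,M) \cong \uHom_S(A,\uHom_S(V_q,M))$, so this is an injective resolution by Lemma \ref{lemma.coinduced}. Thus $T^{\bullet}=\tau\,\uHom_A(P_{\bullet},-)$ has the required cohomology. By the same lemma,
$$
T^q(M)_j \cong \bigoplus_i \Hom_{A_{ii}}\bigl(A_{ji},\Hom_S(e_iV_q,M)\bigr).
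$$
This is exact in $M$ and commutes with direct sums, because $A_{ji}$ and $e_iV_q$ are finitely generated and free over $A_{ii}$ and $S$ respectively.

If $\tau$ has cohomological dimension at most $d$, replace $T^d$ by $Z=\ker(T^d \rightarrow T^{d+1})$ and the later terms by zero. The cohomology is unchanged, and $Z$ commutes with direct sums. If $0 \rightarrow M' \rightarrow M \rightarrow M'' \rightarrow 0$ is exact, the long exact cohomology sequence for the complex $T^d \rightarrow T^{d+1} \rightarrow \cdots$ begins
$$
0 \rightarrow Z(M') \rightarrow Z(M) \rightarrow Z(M'') \rightarrow \R^{d+1}\tau(M')=0.
$$
So $Z$ is exact.
\end{proof}

\section{Local Duality} \label{section.ld}

In this section $B$ is an arbitrary $\mathbb{Z}$-algebra. We first give the Eilenberg--Watts argument in the form we need.

\begin{lemma} \label{lemma.yoneda}
Let $T:\Gr A \rightarrow \Gr A$ be exact and commute with direct sums. For $M \in \Bimod(B-A)$ there is an isomorphism of $A-B$-bimodules
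$$
DT(M) \cong \uHom_A(M,DT(A)),
$$
natural in $M$ and in $T$. The rows of $DT(A)$ are injective.
\end{lemma}

\begin{proof}
The $i$th component of $e_jDT(A)$ is $(T(e_iA)_j)^{*}$. For $N \in \Gr A$, define
$$
\theta:(T(N)_j)^{*} \rightarrow \Hom_A(N,e_jDT(A)), \qquad \theta(\varphi)(m)=\varphi \circ T(\lambda_m)_j.
$$
The map $\theta(\varphi)$ is $A$-linear because $\lambda_{ma}=\lambda_m\lambda_a$, and $\theta$ is natural in $N$ and $T$. If $N=e_iA$, then $\theta(\varphi)(e_i)=\varphi$, so $\theta$ is bijective by Yoneda's lemma. Both sides take direct sums to products and cokernels to kernels, and every $N$ is the cokernel of a map of free modules. Hence $\theta$ is always bijective. Its source is exact in $N$, so $e_jDT(A)$ is injective.

Now take $N=e_hM$ and sum over $j$ and $h$. The resulting bijection is left $A$-linear because each $T(\lambda_m)$ is right $A$-linear, and it is right $B$-linear by naturality in $N$.
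\end{proof}

We recall two standard facts about complexes.
\begin{itemize}
\item[(a)] In a Grothendieck category, every complex $M$ has a quasi-isomorphism $M \rightarrow J$ to a K-injective complex with injective terms \cite[Tag 079P]{stacks}. If $M$ is bounded below, one may take an ordinary bounded below injective resolution. Right derived functors are defined by evaluating on $J$.
\item[(b)] Consider a map of double complexes, each having finitely many nonzero terms on every diagonal $p+q=n$. If it is a quasi-isomorphism for each fixed $p$, or for each fixed $q$, then it induces a quasi-isomorphism of total complexes (apply \cite[Lemma 2.7.3]{weibel} to the cone).
\end{itemize}

\begin{theorem} \label{thm.ld}
Let $A$ be a right Ext-finite connected $\mathbb{Z}$-algebra and let $B$ be any $\mathbb{Z}$-algebra.
\begin{enumerate}
\item The object $D\R\tau(A)$ is represented by a complex $\omega$ of $A-A$-bimodules with injective rows such that, for every bounded below complex $M$ of $B-A$-bimodules,
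$$
D\R\tau(M) \cong \uHom^{\bullet}_A(M,\omega).
$$
\item If $\tau$ has finite cohomological dimension, then for every complex $M$ of $B-A$-bimodules,
$$
D\R\tau(M) \cong \R\uHom_A(M,D\R\tau(A)).
$$
\end{enumerate}
Both isomorphisms hold in $\mathsf{D}(\Bimod(A-B))$ and are natural in $M$.
\end{theorem}

\begin{proof}
Take $T^{\bullet}$ from Proposition \ref{prop.exact}, bounded in case (2), and put $\omega=DT^{\bullet}(A)$. Its terms $\omega^{-q}=DT^q(A)$ have injective rows by Lemma \ref{lemma.yoneda}.

Choose $M \rightarrow J$ as in (a), with $J$ bounded below in case (1). The rows of each $J^p$ are injective, since the functor taking the $h$th row has the exact left adjoint $Be_h \otimes_k -$. Consider the maps
$$
\Tot T^{\bullet}(M) \longrightarrow \Tot T^{\bullet}(J) \longleftarrow \tau(J)=\R\tau(M).
$$
In both cases the diagonals are finite, so (b) applies. The first map is a quasi-isomorphism because each $T^q$ is exact. The second is one because the only cohomology of $T^{\bullet}(J^p)$ is $\tau(J^p)$, in degree zero. Thus $\R\tau(M) \cong \Tot T^{\bullet}(M)$, naturally in $M$. Taking $B=A$ and $M=A$ gives $\omega \cong D\R\tau(A)$.

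By Lemma \ref{lemma.yoneda},
$$
(D\Tot T^{\bullet}(M))^n=\prod_{p+q=-n}DT^q(M^p) \cong \prod_p \uHom_A(M^p,\omega^{p+n})=\uHom^n_A(M,\omega).
$$
These isomorphisms are natural in $M^p$ and in $T^q$, so with the usual signs they form an isomorphism of complexes. Hence $D\R\tau(M) \cong \uHom^{\bullet}_A(M,\omega)$ in both cases, and (1) is proved.

In case (2), each row of $\omega$ is a bounded complex of injectives. A bounded below injective resolution $\omega \rightarrow J'$ by bimodules is therefore a homotopy equivalence on each row. So $\uHom^{\bullet}_A(M,\omega) \rightarrow \uHom^{\bullet}_A(M,J')=\R\uHom_A(M,\omega)$ is a quasi-isomorphism, which proves (2).
\end{proof}

\begin{remark}
The setting of \cite{mn} and \cite{corr} is $B=K$, where $K_{ii}=k$ and $K_{ij}=0$ for $i \neq j$. Part (1) also gives (\ref{eqn.ld}), with no hypothesis on $\tau$, for every bimodule $M$ of finite projective dimension: apply it to a finite projective resolution of $M$.
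\end{remark}

\section{Infinite cohomological dimension} \label{section.example}

We finish by showing that the hypothesis in Theorem \ref{thm.ld}(2) cannot be dropped. Sierra \cite{sierra} constructed a right noetherian graded ring of infinite cohomological dimension as an idealizer. For $\mathbb{Z}$-algebras a more elementary construction is available.

Let $R=k[x,y]/(y^2)$, with $x$ and $y$ of degree one, and define a connected $\mathbb{Z}$-algebra by
$$
A_{ij}=\begin{cases} R_{j-i} & \mbox{if } i \geq 1, \\ (R/yR)_{j-i} & \mbox{if } i \leq 0, \end{cases}
$$
with multiplication induced from $R$. Let $N$ be the cyclic module $(e_0A)_{\geq 1}$, regarded as a $K-A$-bimodule with one nonzero row. As in \cite{mn}, $\R\uHom_A(N,-)$ may be computed from a free resolution of $N$.

\begin{proposition} \label{prop.example}
The algebra $A$ is noetherian and Ext-finite on both sides, but
$$
D\R\tau(N) \not\cong \R\uHom_A(N,D\R\tau(A)).
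$$
\end{proposition}

\begin{proof}
We have $\dim_k A_{ij} \leq 2$, and right multiplication by $x$ is a bijection $A_{ij} \rightarrow A_{i,j+1}$ for $j>i$. If $U \subset e_iA$ is a submodule, then $\dim_k U_j$ is eventually constant, so $U_{j+1}=U_jx$ for $j \gg 0$ and $U$ is finitely generated. The same argument applies to $Ae_j$, since left multiplication by $x$ is a bijection $A_{ij} \rightarrow A_{i-1,j}$ for $i \leq \min(0,j)$. Thus $A$ is noetherian on both sides. In particular, the minimal free resolutions of its simple modules have finitely generated terms.

For $n \geq 1$, the module $Q^{(n)}=e_0A/(e_0A)_{\geq n}$ has the free resolution
\begin{equation} \label{eqn.periodic}
\cdots \xrightarrow{\ y\ } e_{n+2}A \xrightarrow{\ y\ } e_{n+1}A \xrightarrow{\ y\ } e_nA \xrightarrow{\ x^n\ } e_0A,
\end{equation}
whose maps are left multiplications. The surjection $Q^{(n+1)} \rightarrow Q^{(n)}$ lifts to the identity on $e_0A$ and to left multiplication by $x$ on the other terms. For $M \in \Gr A$ we have $\tau(M)_0=\varinjlim \Hom_A(Q^{(n)},M)$. Applying this to an injective resolution gives $\R^q\tau(M)_0=\varinjlim \Ext^q_A(Q^{(n)},M)$. By (\ref{eqn.periodic}), this is the $q$th cohomology of
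$$
M_0 \longrightarrow L \xrightarrow{\ y\ } L \xrightarrow{\ y\ } \cdots, \qquad L=\varinjlim\,(M_1 \xrightarrow{\ x\ } M_2 \xrightarrow{\ x\ } \cdots),
$$
where $M_0$ is placed in degree zero.

If $M=N$, then $M_0=0$, $L=k$ and $y$ acts as zero. Hence $e_0D\R\tau(N)$ has cohomology $k$ in every degree $\leq -1$.

If $M=e_iA$ with $i \geq 1$, then $M_0=0$, $L=k[\epsilon]/(\epsilon^2)$ and $y$ acts as $\epsilon=y/x$. Hence $\R^q\tau(e_iA)_0=0$ for $q \neq 1$. Let $W=e_0D\R\tau(A)$, a complex of right $A$-modules with $H^{-q}(W)_i=(\R^q\tau(e_iA)_0)^{*}$. Its subcomplex $W_{\geq 1}=\bigoplus_{i \geq 1}W_i$ has cohomology only in degree $-1$, so $W_{\geq 1} \cong G[1]$ in $\mathsf{D}(\Gr A)$ for some module $G$.

By (\ref{eqn.periodic}) with $n=1$, the module $N$ has a free resolution $F$ with terms $e_iA$, $i \geq 1$. Therefore
$$
e_0\R\uHom_A(N,D\R\tau(A)) \cong \Hom^{\bullet}_A(F,W)=\Hom^{\bullet}_A(F,W_{\geq 1}) \cong \R\Hom_A(N,G)[1].
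$$
This has no cohomology in degrees $\leq -2$, so it is not isomorphic to $e_0D\R\tau(N)$.
\end{proof}

\end{document}
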